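\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The fractional Pohozaev identity on Carnot groups]{The Pohozaev identity for the fractional Laplacian on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the fractional Pohozaev identity of Ros-Oton and Serra from $\R^n$ to Carnot groups, with no assumption on the characteristic points of the domain. In groups of step at most two it holds for all $s\in(0,1)$ and all bounded $C^{1,1}$ domains. In groups of any step it holds for $s\le1/2$ and all bounded smooth domains.

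This range is optimal. For every $s>1/2$ the identity fails in some smooth domain of some group of each step $r\geq3$, and in some $C^{1,\alpha}$ domain of the Heisenberg group for each $\alpha<1$. In star-shaped domains one inequality always remains true, and it gives nonexistence for supercritical nonlinearities in every Carnot group.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $s\in(0,1)$, let $f$ be locally Lipschitz, and let $u$ be a bounded solution of
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}Lu&=&f(u)&\text{in }\Omega\\ u&=&0&\text{in }\R^n\setminus\Omega\end{array}\right.
\end{equation}
in a bounded domain $\Omega$. For $L=(-\Delta)^s$ and $\Omega$ of class $C^{1,1}$, Ros-Oton and Serra \cite{RS} proved that
\begin{equation}\label{RS}
(2s-n)\int_\Omega uf(u)\,dx+2n\int_\Omega F(u)\,dx=\Gamma(1+s)^2\int_{\partial\Omega}\Big(\frac u{\delta^s}\Big)^2(x\cdot\nu)\,d\sigma .
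\end{equation}
Here $F(t)=\int_0^tf$, $\delta$ is the Euclidean distance to $\partial\Omega$, and $\nu$ is the outward unit normal. In this paper we drop the commutativity of $\R^n$, and we find for which $s$ and which steps of nilpotency the identity survives.

Let $\G=\R^n=V_1\oplus\dots\oplus V_r$ be a Carnot group of step $r$, in exponential coordinates $x=(x^{(1)},\dots,x^{(r)})$; see \cite{BLU}. Its dilations, their generator, and its homogeneous dimension are
\[D_\lambda x=(\lambda x^{(1)},\dots,\lambda^rx^{(r)}),\qquad Z(x)=(x^{(1)},2x^{(2)},\dots,rx^{(r)}),\qquad Q=\sum_j j\dim V_j .\]
Let $X_1,\dots,X_m$ be the left-invariant fields given by the coordinate basis of $V_1$. We write $\nabla_H=(X_1,\dots,X_m)$ and $\Delta_\G=\sum X_j^2$, and $d(x,x')=\|x^{-1}x'\|$ is the Carnot--Carath\'eodory distance. We consider the operators
\begin{equation}\label{L}
Lu(x)={\rm PV}\int_\G\big(u(x)-u(xy)\big)K(y)\,dy,
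\end{equation}
where $K$ is any measurable kernel such that, for some $C\geq c>0$,
\begin{equation}\label{K}
K(y^{-1})=K(y),\qquad K(D_\lambda y)=\lambda^{-Q-2s}K(y),\qquad c\le\|y\|^{Q+2s}K(y)\le C .
\end{equation}
This class contains $(-\Delta_\G)^s$ in every Carnot group \cite{F,FF}, and the conformally invariant fractional sub-Laplacian of the Heisenberg group \cite{RT}. The horizontal symbol of $L$ is
\[A(\xi)=\int_\G\big(1-\cos(\xi\cdot y^{(1)})\big)K(y)\,dy\asymp|\xi|^{2s},\qquad\xi\in\R^m.\]

Solutions are understood in the weak sense. Set
\[\E(u,v)=\frac12\iint\big(u(x)-u(xy)\big)\big(v(x)-v(xy)\big)K(y)\,dy\,dx,\qquad\E(u)=\E(u,u).\]
Let $H=\{u\in L^2:\E(u)<\infty\}$, and let $H(U)$ consist of the functions in $H$ that vanish a.e. outside $U$. Then $Lu=g$ in $U$ means that $\E(u,\varphi)=\int g\varphi$ for all $\varphi\in H(U)$, and inequalities are defined by taking $\varphi\ge0$. A bounded solution of \eqref{eq} belongs to $H(\Omega)\cap L^\infty$, and we write
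\[\mathcal P(u)=(2s-Q)\int_\Omega uf(u)\,dx+2Q\int_\Omega F(u)\,dx.\]
Finally, $\nu_H=(X_1\cdot\nu,\dots,X_m\cdot\nu)$ is the horizontal normal, and $\Sigma=\{\nu_H=0\}\subset\partial\Omega$ is the characteristic set. Our main result is the following.

\begin{thm}\label{main}
Let $\G$ be a Carnot group of step $r$, $L$ be given by \eqref{L}--\eqref{K}, and $\Omega$ be a bounded domain. Assume that either
\begin{itemize}
\item[(a)] $r\le2$, $s\in(0,1)$, and $\Omega$ is $C^{1,1}$; or
\item[(b)] $r\ge3$, $s\in(0,1/2]$, and $\Omega$ is $C^r$.
\end{itemize}
Let $f$ be locally Lipschitz and $u$ be a bounded solution of \eqref{eq}. Then $u/\delta^s|_\Omega$ has a limit at each point of $\partial\Omega\setminus\Sigma$, the function $A(\nu_H)(u/\delta^s)^2$ is integrable on $\partial\Omega\setminus\Sigma$, and
\begin{equation}\label{poh}
\mathcal P(u)=\Gamma(1+s)^2\int_{\partial\Omega\setminus\Sigma}A(\nu_H)\Big(\frac u{\delta^s}\Big)^2(Z\cdot\nu)\,d\sigma .
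\end{equation}
\end{thm}

For $L=(-\Delta_\G)^s$ one has $A(\xi)=|\xi|^{2s}$. Moreover, $\delta/d(\cdot,\partial\Omega)$ tends to $|\nu_H|$ on $\partial\Omega\setminus\Sigma$. Thus the boundary term is that of \eqref{RS}, with the Carnot--Carath\'eodory distance in place of $\delta$ and $Z$ in place of $x$. The case $r=1$ is \eqref{RS} itself.

It is natural to expect \eqref{poh} in all smooth domains of all Carnot groups, because $\Sigma$ then has zero surface measure \cite{D}. This is false, and in (a) neither the step nor the H\"older class of the domain can be relaxed. For a domain that is only $C^1$, we add to $\Sigma$ the points near which $\partial\Omega$ is not $C^{1,1}$.

\begin{thm}\label{sharp}
Let $s\in(1/2,1)$, $r\ge2$, and $\alpha\in(0,1)$. Let $\G$ be the model filiform group of step $r$ (the first Heisenberg group if $r=2$, the Engel group if $r=3$), and let $L=(-\Delta_\G)^s$. There is a bounded star-shaped domain $\Omega$ with $\sigma(\Sigma)=0$, of class $C^\infty$ if $r\ge3$ and of class $C^{1,\alpha}$ if $r=2$, in which \eqref{poh} fails for $f\equiv1$.
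\end{thm}

Therefore, \emph{the identity holds in all bounded smooth domains of all groups of step $r$ if and only if $r\le2$ or $s\le1/2$.} We do not classify the individual groups of step $r\ge3$ in which it fails, and we do not claim that the class $C^r$ in (b) is optimal.

The identity \eqref{RS} has been generalized in several ways in the Euclidean setting. Ros-Oton, Serra, and Valdinoci \cite{RSV} treated anisotropic stable operators, and the factor $A$ first appears in their work. Grubb \cite{Gr} considered $x$-dependent elliptic pseudodifferential operators. Dipierro, Ros-Oton, Serra, and Valdinoci \cite{DRSV} proved the associated integration by parts formula for non-symmetric operators in $C^{1,\alpha}$ domains, and Djitte, Fall, and Weth \cite{DFW} allowed general vector fields. More recently, Colombo, Fern\'andez-Real, and Ros-Oton \cite{CFR} used a Pohozaev identity to obtain $L^2$ estimates in Lipschitz domains, and Ortega \cite{O} treated the fractional $p$-Laplacian. There are no characteristic points in any of these problems.

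In noncommutative groups we know of no earlier identity of this kind for $s<1$. For $s=1$, Pohozaev identities are due to Garofalo and Lanconelli \cite{GL} and to Garofalo and Vassilev \cite{GV}. They require bounds on derivatives of $u$ up to $\Sigma$, which are proved in \cite{GV} in step two under convexity-type conditions on the domain. Such bounds fail for general smooth domains, as Jerison \cite{J} showed. Our proof uses no derivative of $u$.

We call an open set $U$ star-shaped if $D_\lambda U\subset U$ for $0<\lambda\le1$. For $C^1$ domains this implies $Z\cdot\nu\ge0$. In such domains, half of the identity holds with no restriction on $r$ or $s$.

\begin{thm}\label{ineq}
Let $\G$ be any Carnot group, $s\in(0,1)$, and $\Omega$ be a bounded star-shaped $C^{1,1}$ domain. Let $f$ be locally Lipschitz. Then every bounded solution of \eqref{eq} satisfies \eqref{poh} with $\geq$ in place of $=$.
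\end{thm}

\begin{cor}\label{nonex}
In the setting of Theorem \ref{ineq}, assume that $\frac{Q-2s}{2Q}\,tf(t)\ge F(t)$ for all $t\in\R$. Then $u\equiv0$ is the only nonnegative bounded solution of \eqref{eq}. If the inequality is strict for $t\ne0$, it is the only bounded solution.
\end{cor}

Theorem \ref{main} rests on two propositions. If $u\in H(U)$ and $Lu=g$ in $U$, we write
\[\mu_u(\varphi)=\int_Ug\varphi-\E(u,\varphi)\quad(\varphi\in H),\qquad Nu(x)=\int_\G u(xy)K(y)\,dy .\]
Thus $Lu=-Nu$ outside $\overline U$. When taking pointwise limits, we represent a bounded function by the upper limit of its averages on small balls. The first proposition describes $u$ and $Nu$ away from $\Sigma$.

\begin{prop}\label{bdry}
Let $\Omega$ be a bounded $C^1$ domain, and let $u\in H(\Omega)$ satisfy $Lu=g$ in $\Omega$, with $g\in L^\infty(\Omega)$.
\begin{itemize}
\item[(i)] For each $z\in\partial\Omega\setminus\Sigma$ the limit $\psi_u(z)=\lim_{\Omega\ni x\to z}u(x)/\delta^s(x)$ exists, and
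\[\lim_{x\to z,\ x\notin\overline\Omega}\delta^s(x)Nu(x)=\frac{\Gamma(1+s)}{\Gamma(1-s)}A(\nu_H(z))\,\psi_u(z).\]
\item[(ii)] If $u\ge0$, $u\not\equiv0$, and $g\ge-Cu$, then $\psi_u>0$.
\item[(iii)] We have $\mu_u(\varphi)=\int_{\Omega^c}\varphi\,Nu$ for every bounded and compactly supported $\varphi\in H$ that vanishes near $\Sigma$. If $\Omega$ is $C^{1,1}$, then $\varphi$ need not vanish near $\Sigma$.
\end{itemize}
\end{prop}

The second one says that no part of the boundary term concentrates on $\Sigma$. We denote by $w_U\in H(U)$ the solution of $Lw_U=1$ in $U$, and by $\Sigma_\eps$ the Euclidean $\eps$-neighborhood of $\Sigma$. For any function $u$ we set
\[u_t=u\circ D_{e^{-t}}.\]

\begin{prop}\label{noconc}
Assume {\rm(a)} or {\rm(b)} in Theorem \ref{main}, and let $w=w_\Omega$. Then $|\nu_H|^{2s}\psi_w^2$ is integrable on $\partial\Omega\setminus\Sigma$, and
\begin{equation}\label{NC}
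\lim_{\eps\downarrow0}\ \limsup_{t\to0}\ \frac1{|t|}\int_{\Sigma_\eps\setminus\Omega}w_t\,Nw\,dx=0 .
\end{equation}
\end{prop}

Let us describe the proof. As in \cite{RS}, we compare $u$ with its dilates. However, we do not study $L^{1/2}u$. We read the boundary term from $\int_{\Omega^c}u_tNu$, a quantity that can be estimated by the maximum principle. In step two, \eqref{NC} holds because every boundary ball contains a noncharacteristic piece of comparable size, on which a Hopf lemma applies. For $s\le1/2$ it holds because the cone over $\Sigma$ has zero capacity. In the examples of Theorem \ref{sharp}, the complement of $\Omega$ blows up under the dilations of the group to a crack. For $s>1/2$ this crack has positive capacity, and its edge contributes to $\mathcal P(u)$.

The paper is divided as follows. In Section \ref{sec2} we assume Proposition \ref{bdry} and prove Theorem \ref{ineq} and Corollary \ref{nonex}. Section \ref{sec3}, which is independent of Section \ref{sec2}, contains the proof of Proposition \ref{bdry}. In Section \ref{sec4} we prove Proposition \ref{noconc} and Theorem \ref{main}, and in Section \ref{sec5} we prove Theorem \ref{sharp}. The Appendix collects some elementary facts, labelled (A1)--(A5).

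\section{Star-shaped domains: Pohozaev inequality and nonexistence}\label{sec2}

In this section $\Omega$ is a bounded $C^1$ domain, $u$ is a bounded solution of \eqref{eq}, and
\[J(t)=\mu_u(u_t).\]
The first two lemmas do not require $\Omega$ to be star-shaped. The treatment of the nonlinear term in the first one is similar to that in \cite{O}.

\begin{lem}\label{dil}
Assume that $J(-t)=O(t)$ as $t\downarrow0$. Then, as $t\downarrow0$,
\[\|u_{\pm t}-u\|_{L^2}^2=o(t)\qquad\text{and}\qquad J(t)-J(-t)=t\,\mathcal P(u)+o(t).\]
\end{lem}

\begin{proof}
Let $I(t)=\int_\Omega f(u)u_t$ and $E(t)=\|u_t-u\|_{L^2}$. Then $\E(u,u_t)=I(t)-J(t)$ and $\E(u)=I(0)$. We integrate over $\G$ the relation
\[F(u_t)-F(u)=f(u)(u_t-u)+O(|u_t-u|^2).\]
Since $|D_{e^t}\Omega\setminus\Omega|\le C|t|$, we have $\int_{\Omega^c}|u_t|\le C|t|^{1/2}E(t)$. Hence
\begin{equation}\label{I}
I(t)=I(0)+(e^{Qt}-1)\int_\Omega F(u)+O\big(E(t)^2+|t|^{1/2}E(t)\big).
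\end{equation}
For small $t<0$ it follows that
\[\E(u_t-u)=(1+e^{(Q-2s)t})I(0)-2I(t)+2J(t)\le C\big(|t|+E(t)^2\big).\]
Thus the functions $(u_t-u)/(|t|^{1/2}+E(t))$ are bounded in $H$, and they are supported in a fixed ball. They tend to zero as distributions when $t\uparrow0$, because $\int(u_t-u)\varphi=O(|t|)$ for $\varphi\in C_c^\infty$. By (A3) they tend to zero in $L^2$, that is, $E(t)^2=o(|t|)$. The same holds for $t>0$, since $E(t)=e^{Qt/2}E(-t)$.

Finally, scaling gives $\E(u,u_t)=e^{(Q-2s)t}\E(u_{-t},u)$, which reads
\[I(t)-J(t)=e^{(Q-2s)t}\big(I(-t)-J(-t)\big).\]
We conclude by inserting \eqref{I}.
\end{proof}

\begin{lem}\label{term}
Let $\zeta$ be a bounded continuous function that vanishes near $\Sigma$. Then
\[\lim_{t\downarrow0}\frac1t\int_{\Omega^c}\zeta\,u_{\pm t}\,Nu=\Gamma(1+s)^2\int_{\partial\Omega}\zeta\,A(\nu_H)\,\psi_u^2\,(\pm Z\cdot\nu)_+\,d\sigma .\]
\end{lem}

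\begin{proof}
The integrand vanishes unless $x=z+ta\nu(z)$, with $0\le a\le C$ and $z$ in a fixed compact subset of $\partial\Omega\setminus\Sigma$. In these coordinates $dx=t(1+O(t))\,da\,d\sigma(z)$. The signed distance from $D_{e^{\mp t}}x$ to $\partial\Omega$, positive inside, is $t(\pm Z(z)\cdot\nu(z)-a+o(1))$. By Proposition \ref{bdry}(i) and compactness, $|u_{\pm t}Nu|\le Ca^{-s}$ and
\[u_{\pm t}(x)Nu(x)\longrightarrow\frac{\Gamma(1+s)}{\Gamma(1-s)}A(\nu_H)\psi_u^2\,(\pm Z\cdot\nu-a)_+^s\,a^{-s}.\]
Since $\int_0^\infty(b-a)_+^sa^{-s}da=\Gamma(1+s)\Gamma(1-s)\,b_+$, dominated convergence gives the result.
\end{proof}

In star-shaped domains we can now express the contribution of $\Sigma$ as an energy.

\begin{prop}\label{star}
Assume that $\Omega$ is star-shaped, and let $\eta\in C_c^\infty(\G)$ be equal to $1$ near $\Sigma$. Then
\[\mathcal P(u)=\Gamma(1+s)^2\int_{\partial\Omega}(1-\eta^2)A(\nu_H)\psi_u^2\,(Z\cdot\nu)\,d\sigma+\lim_{t\downarrow0}\frac1t\,\E\big(\eta(u_t-u)\big).\]
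\end{prop}

\begin{proof}
Let $t>0$ and $v=u_t-u$. Since $u_{-t}\in H(\Omega)$, we have $J(-t)=0$, and Lemma \ref{dil} applies. As $\mu_u(\eta^2u)=0$, it gives
\[t\,\mathcal P(u)+o(t)=J(t)=\mu_u\big((1-\eta^2)u_t\big)+\mu_u(\eta^2v).\]
The first term on the right is computed by Proposition \ref{bdry}(iii) and Lemma \ref{term}. For the second, note that $\eta^2v\in H(D_{e^t}\Omega)$ and $Lu_t=e^{-2st}f(u_t)$ in $D_{e^t}\Omega$. Therefore
\[\E(v,\eta^2v)-\mu_u(\eta^2v)=e^{-2st}\int_\G f(u_t)\eta^2v-\int_\Omega f(u)\eta^2v=O\big(\|v\|_{L^2}^2+t^{1/2}\|v\|_{L^2}\big).\]
Moreover,
\[\E(\eta v)-\E(v,\eta^2v)=\frac12\iint v(x)v(xy)\big(\eta(x)-\eta(xy)\big)^2K(y)\,dy\,dx=O\big(\|v\|_{L^2}^2\big).\]
Both errors are $o(t)$ by Lemma \ref{dil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
The last term in Proposition \ref{star} is nonnegative. Take functions $0\le\eta\le1$ whose supports shrink to $\Sigma$, and use Fatou's lemma.
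\end{proof}

\begin{proof}[Proof of Corollary \ref{nonex}]
The hypothesis gives $\mathcal P(u)\le0$, and in the strict case $\mathcal P(u)<0$ unless $u\equiv0$. Theorem \ref{ineq} gives $\mathcal P(u)\ge0$, so the second assertion follows.

For the first, the hypothesis for small $t$ of both signs forces $f(0)=0$. Thus, if $u\ge0$ and $u\not\equiv0$, then $\psi_u>0$ by Proposition \ref{bdry}(ii). The relatively open set $\{Z\cdot\nu>0\}$ is nonempty, because $\int_{\partial\Omega}Z\cdot\nu=Q|\Omega|$. By (A1) it is not contained in $\Sigma$. Theorem \ref{ineq} then gives $\mathcal P(u)>0$, a contradiction.
\end{proof}

\section{Behavior of $u$ and $Lu$ near $\partial\Omega$}\label{sec3}

In this section we prove Proposition \ref{bdry}, keeping track of how the estimates degenerate near $\Sigma$. Balls $B_\rho(z)$ are taken in the distance $d$. Cutoff functions take values in $[0,1]$ and are obtained from fixed smooth ones by dilation and left translation. We write
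\[\langle v\rangle_{z,\rho}=\int_\G\frac{|v(zy)|}{(\rho+\|y\|)^{Q+2s}}\,dy .\]
In the first three lemmas $U$ is any bounded open set.

\begin{lem}\label{kato}
For nonnegative $v,\varphi\in H$ and $\eps>0$,
\begin{equation}\label{trunc}
\E(v,\varphi)\le\E\big(v,\min\{\varphi,v/\eps\}\big)+\tfrac\eps4\,\E(\varphi).
\end{equation}
If $v\in H(U)$ and $Lv=g$ in $U$, with $0\le g\in L^\infty$, then the distribution $\mu_v$ is a nonnegative Radon measure on $U^c$. It equals $Nv\,dx$ outside $\overline U$.
\end{lem}

\begin{proof}
Let $h=(\varphi-v/\eps)_+$. Since $\E(\varphi-v/\eps,h)\ge\E(h)$, we get
\[\E(v,h)\le\eps\big(\E(\varphi,h)-\E(h)\big)\le\tfrac\eps4\E(\varphi),\]
which is \eqref{trunc}. In the second statement $v\ge0$ by (A4), and $\min\{\varphi,v/\eps\}\in H(U)$. Letting $\eps\to0$ we find $\E(v,\varphi)\le\int_Ug\varphi$, so $\mu_v\geq 0$. The rest follows from the definition of $\mu_v$.
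\end{proof}

The next proof uses a touching argument of Caffarelli and Silvestre \cite{CS}.

\begin{lem}\label{sup}
Let $w=w_U$ and $T_\rho(z)=1+\langle w\rangle_{z,\rho}$. Then, for all $z\in\G$ and $\rho>0$,
\[\sup_{B_\rho(z)}w\le C\rho^{2s}T_\rho(z)\qquad\text{and}\qquad\mu_w(B_\rho(z))\le C\rho^QT_\rho(z).\]
\end{lem}

\begin{proof}
Let $\chi$ be a cutoff equal to $1$ in $B_\rho(z)$ and supported in $B_{2\rho}(z)$. The second bound follows from $\mu_w(\chi)=\int_U\chi-\int wL\chi$ and $|L\chi(zy)|\le C\rho^Q(\rho+\|y\|)^{-Q-2s}$.

By Lemma \ref{kato}, $Lw\le1$ in $\G$. After mollifying as in (A2) and rescaling, it suffices to prove the following: if $0\le v\in C_c^\infty$ and $Lv\le a$ in $\G$, then $v\le C(a+\langle v\rangle_{0,1})$ in $B_1(0)$.

Let $h=(R^2-|x|^2)_+$, with $R$ so large that $h\ge1$ in $B_1(0)$. Let $x_0$ be a maximum point of $vh^Q$; we may assume that the maximum is positive. Put $\varrho=\eps h(x_0)$, with $\eps$ small. For $\|y\|<\varrho$ we have $v(x_0y)\le v(x_0)h(x_0)^Qh(x_0y)^{-Q}$. Since $y^{-1}=-y$, Taylor's formula gives
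\[v(x_0y)+v(x_0y^{-1})-2v(x_0)\le Cv(x_0)h(x_0)^{-2}\|y\|^2 .\]
Splitting the integral \eqref{L} at $\|y\|=\varrho$, we obtain
\[a\ge Lv(x_0)\ge(c-C\eps^2)\varrho^{-2s}v(x_0)-C\varrho^{-Q-2s}\langle v\rangle_{0,1}.\]
For a fixed small $\eps$ this yields $v(x_0)h(x_0)^Q\le C(a+\langle v\rangle_{0,1})$.
\end{proof}

The following comparison is modelled on the factorization of $s$-harmonic functions by Bogdan, Kulczycki, and Kwa\'snicki \cite{BKK}. All balls in it are centered at $z$.

\begin{lem}\label{comp}
Let $v\in H$ and $\omega_\rho=w_{U\cap B_{2\rho}}$.
\begin{itemize}
\item[(a)] Assume that $Lv\le M$ in $U\cap B_{2\rho}$, $v\le M\rho^{2s}$ in $B_{4\rho}$, $v\le0$ in $B_{4\rho}\setminus U$, and $\langle v\rangle_{z,\rho}\le M$. Then $v\le CM\omega_\rho$ in $B_\rho$.
\item[(b)] Assume that $Lv\ge M$ in $U\cap B_{2\rho}$ for some $M\in\R$, and that $v\ge0$ in $B_{4\rho}$. Then
\[v\ge\big(M+c\langle v_+1_{B_{4\rho}^c}\rangle_{z,\rho}-C\langle v_-\rangle_{z,\rho}\big)\,\omega_\rho\quad\text{in }B_\rho .\]
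\end{itemize}
\end{lem}

\begin{proof}
Let $\chi$ be a cutoff equal to $1$ in $B_{3\rho}$ and supported in $B_{4\rho}$. Then $L(\chi v)=Lv+N((1-\chi)v)$ in $B_{2\rho}$. Also, $d(x,x')\asymp\rho+d(z,x')$ for $x\in B_{2\rho}$ and $x'\notin B_{3\rho}$.

In (b), $\chi v\ge0$ everywhere, and in $U\cap B_{2\rho}$ the function $L(\chi v)$ is bounded below by the constant in parentheses. We conclude by (A4).

In (a), $L(\chi v)\le CM$ in $U\cap B_{2\rho}$. Let $\chi'$ be a cutoff equal to $1$ in $B_\rho$ and supported in $B_{2\rho}$. Then $\chi v\le M\rho^{2s}(1-\chi')$ outside $U\cap B_{2\rho}$, and $|L\chi'|\le C\rho^{-2s}$. By (A4), $\chi v\le CM\omega_\rho+M\rho^{2s}(1-\chi')$.
\end{proof}

From now on $U=\Omega$, $w=w_\Omega$, $z\in\partial\Omega\setminus\Sigma$, and $\kappa=|\nu_H(z)|$. The constants in the next two lemmas are \emph{independent of $z$ if $\Omega$ is $C^{1,1}$}; otherwise they may depend on $z$.

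Let $\Phi$ be the signed Euclidean distance to $\partial\Omega$, positive in $\Omega$. Near $z$ the function $\nabla_H\Phi$ is Lipschitz with respect to $d$. Integrating along geodesics, we get
\begin{equation}\label{taylor}
|\Phi(xy)-\Phi(x)-\nabla_H\Phi(x)\cdot y^{(1)}|\le C\|y\|^2
\end{equation}
for $x$ near $z$ and $y$ small. Let $R=c_0\kappa$, with $c_0$ so small that \eqref{taylor} holds for $x\in B_{4R}(z)$ and $\|y\|\le4R$, and that $|\nabla_H\Phi-\nabla_H\Phi(z)|\le\kappa/2$ in $B_{8R}(z)$. As in \cite{RSreg}, our barrier is a power of the distance. We set
\[b=\chi\,\Phi_+^s,\]
where $\chi$ is a cutoff equal to $1$ in $B_R(z)$ and supported in $B_{2R}(z)$.

\begin{lem}\label{barrier}
We have $b\in H(\Omega)$ and $|Lb|\le C$ in $\Omega\cap B_{R/4}(z)$. Moreover, there is $c_1\in(0,c_0/8)$ such that, for $0<\rho\le c_1\kappa$,
\begin{equation}\label{omega}
\langle b\,1_{B_{8\rho}(z)\setminus B_{4\rho}(z)}\rangle_{z,\rho}\ge c\,(\kappa/\rho)^s\qquad\text{and}\qquad\omega_\rho\asymp(\rho/\kappa)^s\,\Phi_+^s\ \text{ in }B_\rho(z).
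\end{equation}
\end{lem}

\begin{proof}
We use the elementary inequality $|p_+^s-q_+^s|\le|p-q||q|^{s-1}$, valid for real $p$ and $q\ne0$. For $x\in B_{2R}(z)$ it gives
\[|b(xy)-b(x)|\le C_z\min\{1,\ \|y\|^s,\ \|y\|\delta(x)^{s-1}\}.\]
Hence $\int|b(xy)-b(x)|^2K(y)dy\le C_z(1+|\log\delta(x)|)$, and $b\in H(\Omega)$.

Fix $x\in\Omega\cap B_{R/2}(z)$, and let $\ell(y)=\Phi(x)+\nabla_H\Phi(x)\cdot y^{(1)}$. The function $a_+^s$ is $s$-harmonic for $a>0$, so $L(\ell_+^s)(0)=0$ by (A5). Therefore
\[|Lb(x)|\le\int_\G|b(xy)-\ell_+^s(y)|K(y)\,dy .\]
For $\|y\|\ge R/2$ both functions are at most $C(\kappa\|y\|)^s$, so this region contributes at most $C(\kappa/R)^s$. For $\|y\|<R/2$ their difference is at most $C\|y\|^2|\ell(y)|^{s-1}$, by \eqref{taylor}. Integrating first in the direction of $\nabla_H\Phi(x)$, we see that
\[\int_{\|y\|<\varrho}|\ell(y)|^{s-1}dy\le C\varrho^Q(\kappa\varrho)^{s-1}.\]
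Summing over dyadic $\varrho\le R$, the second region contributes at most $C(R/\kappa)^{1-s}$. Thus $|Lb(x)|\le C$. Since $b$ is locally $C^{1,1}$ in $\Omega$, this bound holds in the sense of distributions. By (A2) it holds weakly in $\Omega\cap B_{R/4}(z)$.

If $c_1$ is small, \eqref{taylor} shows that $\Phi\ge c\kappa\rho$ on a fixed fraction of $B_{8\rho}(z)\setminus B_{4\rho}(z)$. This is the first bound in \eqref{omega}. Lemma \ref{comp}(b) now gives $b\ge(c(\kappa/\rho)^s-C)\omega_\rho$ in $B_\rho(z)$. On the other hand $b(zy)\le C(\kappa\|y\|)^s$, so Lemma \ref{comp}(a) gives $b\le C(\kappa/\rho)^s\omega_\rho$ there. Decreasing $c_1$, we obtain \eqref{omega}.
\end{proof}

\begin{lem}\label{quant}
Let $\rho=c_1\kappa$ and $T=T_\rho(z)$. Then
\[w\le CT\delta^s\ \text{ in }B_\rho(z),\qquad Nw\le CT\kappa^{2s}\delta^{-s}\ \text{ in }B_{\rho/2}(z)\setminus\overline\Omega,\qquad\liminf_{\Omega\ni x\to z}\frac{w}{\delta^s}\ge cT .\]
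\end{lem}

\begin{proof}
The first bound follows from Lemmas \ref{sup} and \ref{comp}(a) and from \eqref{omega}.

Let $x\in B_{\rho/2}(z)\setminus\overline\Omega$. For $\|y\|<\rho/2$ we have $\Phi(xy)\le2\kappa\|y\|-\delta(x)$. Hence
\[Nw(x)\le CT+CT\int_{\|y\|>\delta(x)/(2\kappa)}(\kappa\|y\|)^sK(y)\,dy\le CT\big(1+\kappa^{2s}\delta(x)^{-s}\big).\]
Since $\delta(x)\le C\kappa^2$, this is the second bound.

By Lemma \ref{sup}, $\langle w1_{B_{4\eps\rho}(z)}\rangle_{z,\rho}\le C\eps^QT\le T/2$ for a fixed small $\eps$. It follows that $1+\langle w1_{B_{4\eps\rho}(z)^c}\rangle_{z,\eps\rho}\ge T/2$. The third bound follows from Lemma \ref{comp}(b) and \eqref{omega}, both used with radius $\eps\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bdry}]
Let $M=\|g\|_{L^\infty}$, so that $|u|\le Mw$ by (A4).

(i) The lower and upper limits $l_-\le l_+$ of $u/\delta^s$ at $z$ are finite by Lemma \ref{quant}. Given $\eps>0$, let $v$ be either of the functions
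\[u-(l_--\eps)b,\qquad(l_++\eps)b-u .\]
Then $v\ge0$ near $z$, and the lower limit of $v/\delta^s$ at $z$ is $\eps$. Also, $Lv$ is bounded in $\Omega\cap B_{R/4}(z)$, and $\langle v_-\rangle_{z,\rho}$ stays bounded as $\rho\to0$. For small $\rho$, Lemma \ref{comp}(b) and \eqref{omega} give
\[\eps\ge c\,(\rho/\kappa)^s\big(\langle v1_{B_{8\rho}(z)\setminus B_{4\rho}(z)}\rangle_{z,\rho}-C_\eps\big).\]
The two choices of $v$ add up to $(l_+-l_-+2\eps)b$. We add the two inequalities, use \eqref{omega}, and let $\rho\to0$. This yields $2\eps\ge c(l_+-l_-)$, with $c$ independent of $\eps$. Hence $l_+=l_-$.

Now let $x\to z$ from outside $\overline\Omega$, and write $\tau=\delta(x)$. By homogeneity,
\[\tau^sNu(x)=\int_\G\tau^{-s}u(xD_\tau y)K(y)\,dy .\]
The function $\tau^{-s}u(xD_\tau y)$ is bounded by $C\|y\|^s$ and vanishes for $\|y\|<c$. By \eqref{taylor} it converges to $\psi_u(z)(-\nu_H(z)\cdot y^{(1)}-1)_+^s$. By (A5), the integral converges to
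\[\psi_u(z)A(\nu_H(z))\,c_{1,s}\int_1^\infty\frac{(a-1)^s}{a^{1+2s}}\,da=\frac{\Gamma(1+s)}{\Gamma(1-s)}A(\nu_H(z))\psi_u(z).\]

(ii) We have $Lu\ge-C\rho^s$ in $\Omega\cap B_{2\rho}(z)$, while $\langle u1_{B_{4\rho}(z)^c}\rangle_{z,\rho}$ stays bounded away from zero as $\rho\to0$. Apply Lemma \ref{comp}(b) and \eqref{omega} with a small $\rho$.

(iii) By linearity we may assume that $g\ge0$. Lemma \ref{kato}, applied to $u$ and to $Mw-u$, gives $0\le\mu_u\le M\mu_w$. It suffices to show that $\mu_w(\partial\Omega\setminus\Sigma)=0$, and that $\mu_w(\Sigma)=0$ when $\Omega$ is $C^{1,1}$. Indeed, the formula then holds for smooth $\varphi$, and the general case follows by mollification.

Cover a compact set $E\subset\partial\Omega$ by balls of radius $\rho$ centered at a maximal $\rho$-separated subset of $E$. By Lemma \ref{sup},
\[\mu_w(E)\le C\,\big|\{d(\cdot,E)<\rho\}\big|\,\sup_ET_\rho .\]
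If $E\cap\Sigma=\emptyset$, then $w(zy)\le C_E\|y\|^s$ for $z\in E$. Hence $T_\rho\le C_E\rho^{-s}$ on $E$, and $\mu_w(E)\le C_E\rho^{1-s}$. If $E=\Sigma$ and $\Omega$ is $C^{1,1}$, then \eqref{taylor} holds at every boundary point and shows that $\{d(\cdot,\Sigma)<\rho\}\subset\{\delta\le C\rho^2\}$. Since $T_\rho\le C\rho^{-2s}$, we get $\mu_w(\Sigma)\le C\rho^{2-2s}$. In both cases we let $\rho\to0$.
\end{proof}

\section{The characteristic set and the identity in general domains}\label{sec4}

In this section we prove Proposition \ref{noconc} and Theorem \ref{main}. Throughout, $\Omega$ is a bounded $C^{1,1}$ domain, $w=w_\Omega$, and $\kappa=|\nu_H|$. We first localize by means of auxiliary star-shaped domains, an idea used in \cite{JK,CFR}.

\begin{lem}\label{model}
For each $z\in\partial\Omega$ there are a point $x_0$ and a bounded star-shaped domain $U$, as smooth as $\Omega$ and with $Z\cdot\nu>0$ on $\partial U$, such that $\Omega$ and $x_0U$ coincide near $z$, and $w\le Cw_{x_0U}$ near $z$. Moreover,
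\begin{equation}\label{L2}
\int_{\partial\Omega\setminus\Sigma}\kappa^{2s}\psi_w^2\,d\sigma<\infty .
\end{equation}
\end{lem}

\begin{proof}
A left translation preserves $L$ and the characteristic set, and it changes $\delta$, $\kappa$, and $d\sigma$ by bounded factors. Thus we may assume that $z=0$. Choose $j$ and $x_0\in V_j$ with $x_0\cdot\nu(0)<0$. The curve $\lambda\mapsto x_0D_\lambda(x_0^{-1})=(1-\lambda^j)x_0$ leaves $\Omega$ transversally at $\lambda=1$.

We use the polar coordinates $(\lambda,e)\mapsto D_\lambda e$, with $e$ in the Euclidean unit sphere. Near $x_0^{-1}$, the set $x_0^{-1}\Omega$ has the form $\{\lambda<h(e)\}$, with $h$ as smooth as $\Omega$. Extending $h$ to a positive function on the whole sphere, we obtain $U$. For small $\rho$, Lemma \ref{comp}(a) and (A4) give $w\le C\omega_\rho\le Cw_{x_0U}$ in $B_\rho(z)$.

By Theorem \ref{ineq} with $f\equiv1$, the bound \eqref{L2} holds for $U$. Hence it holds for $\Omega$ near $z$, and we conclude by compactness.
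\end{proof}

For groups of step two we need the following geometric lemma. It is a form of the Ahlfors regularity of the horizontal perimeter; see \cite{CG}.

\begin{lem}\label{geom}
Let $r=2$ and $C_0>0$. There is $c>0$ such that, for all small $\rho$ and all $z\in\partial\Omega$ with $\kappa(z)\le C_0\rho$,
\[\sigma\big(\{z'\in\partial\Omega\cap B_\rho(z):\kappa(z')\ge c\rho\}\big)\ge c\rho^{Q-2}.\]
\end{lem}

\begin{proof}
Let $\phi(y)=\rho^{-2}\Phi(zD_\rho y)$. In step two the map $y\mapsto zy$ is affine, so $|D^2\phi|\le C$ on any fixed ball. Also,
\[\phi(0)=0,\qquad\nabla\phi(0)=\big(\rho^{-1}\nabla_H\Phi(z),\ \nabla_{x^{(2)}}\Phi(z)\big),\]
and thus $c\le|\nabla\phi(0)|\le C$. The closure $\mathcal F$ of this family of functions in $C^1$ is therefore compact.

By (A1), each $\phi\in\mathcal F$ has a zero in $B_1(0)$ at which $\nabla_H\phi\ne0$. By the implicit function theorem and the compactness of $\mathcal F$, there is $c>0$ such that
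\[\sigma\big(\{y\in B_1(0):\phi(y)=0,\ |\nabla_H\phi(y)|\ge c\}\big)\ge c\qquad\text{for all }\phi\in\mathcal F.\]
Under the map $y\mapsto zD_\rho y$, the surface measure of $\partial\Omega$ corresponds to $\rho^{Q-2}|\nabla\phi|^{-1}d\sigma$, and $\kappa$ corresponds to $\rho|\nabla_H\phi|$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noconc} in case {\rm(a)}]
By \eqref{L2}, only \eqref{NC} remains to be proved. If $r=1$ then $\Sigma=\emptyset$, so let $r=2$, and put $\rho=|t|^{1/2}$. The points of $\Omega^c$ at which $w_t\ne0$ have the form $x=z+\tau\nu(z)$, with $z\in\partial\Omega$ and $0\le\tau\le C|t|$. By (A1), both $x$ and $D_{e^{-t}}x$ lie in $B_{C_1\rho}(z)$ for some constant $C_1$. Let $C_0=2C_1/c_1$.

If $\kappa(z)>C_0\rho$, then Lemma \ref{quant} gives
\[w_t(x)Nw(x)\le C\kappa(z)^{2s}\psi_w(z)^2|t|^s\tau^{-s}.\]
For small $t$, the contribution of these points to the quotient in \eqref{NC} is at most
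\[C\int_{(\partial\Omega\cap\Sigma_{2\eps})\setminus\Sigma}\kappa^{2s}\psi_w^2\,d\sigma .\]
By \eqref{L2}, this tends to zero with $\eps$.

For the remaining points, let $\{z_i\}$ be a maximal $\rho$-separated subset of $\{\kappa\le C_0\rho\}\subset\partial\Omega$. By Lemma \ref{sup}, their contribution is at most
\[\rho^{-2}\sum_i\mu_w(B_{C\rho}(z_i))\sup_{B_{C\rho}(z_i)}w\le C\rho^{Q-2+2s}\sum_iT_\rho(z_i)^2 .\]
Let $z'$ belong to the set given by Lemma \ref{geom} for $z_i$. Then $\kappa(z')\asymp\rho$, and Lemma \ref{quant} gives $\psi_w(z')\ge cT_{c_1\kappa(z')}(z')\ge cT_\rho(z_i)$. Since the balls $B_\rho(z_i)$ have bounded overlap, we deduce that
\[\rho^{Q-2+2s}\sum_iT_\rho(z_i)^2\le C\int_{\{0<\kappa\le C\rho\}}\kappa^{2s}\psi_w^2\,d\sigma .\]
By \eqref{L2}, this tends to zero with $t$.
\end{proof}

For $s\le1/2$ the main step is the following lemma. We remove from a star-shaped domain a thin cone around its characteristic set, and we compare the two solutions.

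\begin{lem}\label{polar}
Let $r\ge3$ and $s\le1/2$. Let $U$ be a bounded star-shaped $C^r$ domain with $Z\cdot\nu>0$, and let $v=w_U$. For every $\eps>0$ there is a neighborhood $V$ of the characteristic set of $U$ such that
\[\int_{V\setminus U}v_t\,(1+Nv)\le\eps t\qquad\text{for }0<t<1 .\]
\end{lem}

\begin{proof}
\emph{Step 1.} Write $U=\{\Theta<1\}$, where $\Theta\circ D_\lambda=\lambda\Theta$ and $\Theta$ is positive and $C^r$ away from the origin. The closed cone $S=\{0\}\cup\{\nabla_H\Theta=0\}$ meets $\partial U$ in its characteristic set. We claim that $v$ is a limit in $H$ of functions in $H(U)$ that vanish near $S$.

Let $x\in S\setminus\{0\}$. Since $Z\Theta=\Theta\ne0$, some derivative $X_{j_1}\cdots X_{j_l}\Theta(x)$ with $l\le r$ is nonzero. Take $l$ minimal, so that $l\ge2$. Then the $C^1$ function $X_{j_2}\cdots X_{j_l}\Theta$ vanishes at $x$ and has nonzero gradient there. Hence $S$ lies in a countable union of $C^1$ hypersurfaces.

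Sets of finite $\mathcal H^{n-2s}$ measure have zero capacity for the Euclidean space $H^s(\R^n)$ \cite[Theorem 5.1.9]{AH}. Since $s\le1/2$, the compact set $S\cap\overline U$ has zero capacity. Thus there are functions $0\le\zeta_j\le1$, equal to $1$ near $S\cap\overline U$ and supported in a fixed ball, with $\|\zeta_j\|_{H^s(\R^n)}\to0$. By (A3), $\E(\zeta_j)\to0$. Moreover,
\[\E(\zeta_jv)\le2\|v\|_{L^\infty}^2\E(\zeta_j)+\iint\zeta_j(x)^2\big(v(x)-v(xy)\big)^2K(y)\,dy\,dx\longrightarrow0\]
by dominated convergence. The functions $(1-\zeta_j)v$ prove the claim.

Let $O_k$ be open cones that increase to $\G\setminus S$ and satisfy $\overline{O_k}\cap S=\{0\}$. Let $U_k=U\cap O_k$ and $v^k=w_{U_k}$, so that $0\le v^k\le v$. The function $v^k$ is the $\E$-orthogonal projection of $v$ onto $H(U_k)$. Hence, by the claim, $\int(v-v^k)\to0$.

\emph{Step 2.} Let $\Lambda=e^{Qt}-e^{-2st}$. Since $Lv_t=e^{-2st}$ in $D_{e^t}U\supset U$, we have $\E(v,v_t)=e^{-2st}\int v$. The same argument applies to the star-shaped set $U_k$, and $v^k_t$ vanishes outside $O_k$. By the definition of $\mu$,
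\begin{equation}\label{exact}
\mu_v(v_t)+\int_{U^c}v_t=\Lambda\int v,\qquad\mu_{v^k}(v^k_t)+\int_{U^c}v^k_t=\Lambda\int v^k .
\end{equation}

The function $v-v^k\ge0$ is $\E$-orthogonal to $H(U_k)$, and $\min\{v^k_t,(v-v^k)/\eps'\}\in H(U_k)$ for every $\eps'>0$. By \eqref{trunc}, $\E(v-v^k,v^k_t)\le0$. Together with Proposition \ref{bdry}(iii), this gives
\[\mu_{v^k}(v^k_t)\le\mu_v(v^k_t)=\int_{U^c}v^k_t\,Nv\le\int_{O_k\setminus U}v_t\,Nv .\]
Therefore \eqref{exact} yields
\[\int_{U^c}v_t(1+Nv)=\Lambda\int v,\qquad\int_{O_k\setminus U}v_t(1+Nv)\ge\Lambda\int v^k .\]
Since $\Lambda\le Ct$, we conclude by subtracting and taking $V=\G\setminus\overline{O_k}$ with $k$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noconc} in case {\rm(b)}]
By \eqref{L2} and compactness, it suffices to prove \eqref{NC} with the integral restricted to a small neighborhood of a given point $z\in\Sigma$. Let $x_0$ and $U$ be given by Lemma \ref{model}, and put $U^h=x_0D_{e^h}U$.

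Since $Z\cdot\nu>0$ on $\partial U$, the set $U^h$ contains the Euclidean $ch$-neighborhood of $U^0$ for small $h>0$. Hence $D_{e^t}U^0\subset U^h$ with $h=C|t|$. Near $z$ and outside $\overline\Omega$, Lemma \ref{model} and (A4) give
\[w_t\le C(w_{U^0})_t\le Cw_{U^h},\qquad Nw\le C(1+Nw_{U^0}).\]
With $v=w_U$ we have $w_{U^h}(x)=e^{2sh}v_h(x_0^{-1}x)$. Thus the result follows from Lemma \ref{polar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The limit $\psi_u$ exists by Proposition \ref{bdry}(i). Since $|u|\le Mw$ for some $M$, the function $A(\nu_H)\psi_u^2$ is integrable by Proposition \ref{noconc}. By Proposition \ref{bdry}(iii),
\[J(t)=\int_{\Omega^c}u_t\,Nu,\qquad\text{with}\quad|u_tNu|\le M^2w_tNw .\]
We split this integral with a continuous cutoff that vanishes near $\Sigma$ and equals $1$ outside $\Sigma_\eps$. Using Lemma \ref{term} and \eqref{NC}, and letting $\eps\to0$, we find
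\[\lim_{t\downarrow0}\frac{J(\pm t)}t=\Gamma(1+s)^2\int_{\partial\Omega\setminus\Sigma}A(\nu_H)\psi_u^2\,(\pm Z\cdot\nu)_+\,d\sigma .\]
Now Lemma \ref{dil} applies, and it gives \eqref{poh}.
\end{proof}

\section{Domains in which the identity fails}\label{sec5}

In this section we prove Theorem \ref{sharp}, so $s>1/2$ and $L=(-\Delta_\G)^s$. Our domains have cusps with respect to the distance $d$. It is known that such cusps occur in $C^{1,\alpha}$ domains in step two and in smooth domains in higher step; see \cite{MM}.

The Lie algebra of $\G$ has a basis $X,Y_1,\dots,Y_r$, whose only nontrivial brackets are $[X,Y_j]=Y_{j+1}$ for $j<r$. The first layer is spanned by $X$ and $Y_1$. Let $P\cong\R^r$ be the abelian subgroup generated by the $Y_j$. Writing $x=p\exp(\xi X)$, we use $(\xi,p)\in\R\times P$ as coordinates. Left multiplication by $P$ is then translation in $p$, and $D_\lambda(\xi,p)=(\lambda\xi,\lambda p_1,\dots,\lambda^rp_r)$. We write $p=(p',p_r)$ and $\tau=1-p_r$, and we let $z_0=(0,0,1)$.

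Set $k=2$ if $r\ge3$, and $k=1+\alpha$ if $r=2$. In both cases $1<k<r$. We choose a bounded star-shaped domain $\Omega$ such that
\begin{equation}\label{cusp}
\Omega=\{\tau>-|\xi|^k\}\quad\text{near }z_0 .
\end{equation}
Since $Z\tau=-r$ at $z_0$, such a domain is obtained by extending a radial function, as in Lemma \ref{model}. We can take it $C^\infty$ if $r\ge3$. If $r=2$, we can take it $C^{1,\alpha}$, and $C^\infty$ away from the null set $\partial\Omega\cap\{\xi=0\}$. Then $\sigma(\Sigma)=0$ by \cite{D}. On $\{\xi=0\}$ the horizontal fields are $\partial_\xi$ and $\partial_{p_1}$, so $\Sigma$ contains all points near $z_0$ with $\xi=\tau=0$.

We recall some standard facts \cite{F,FOT}. The operator $L$ has a fundamental solution $\mathcal G$. It is smooth and positive away from the origin, homogeneous of degree $2s-Q$, and satisfies $\mathcal G(x^{-1})=\mathcal G(x)$. For a signed measure $\mathfrak m$, put $\mathcal G\mathfrak m(x)=\int\mathcal G(y^{-1}x)\,d\mathfrak m(y)$. If $\mathfrak m$ has compact support and $\mathcal G|\mathfrak m|$ is bounded, then $\E(\mathcal G\mathfrak m)=\int\mathcal G\mathfrak m\,d\mathfrak m<\infty$, and
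\begin{equation}\label{energy}
\Big(\int\varphi\,d\mathfrak m\Big)^2\le\E(\varphi)\int\mathcal G\mathfrak m\,d\mathfrak m\qquad\text{for all }\varphi\in C_c^\infty(\G).
\end{equation}

Let
\[\theta=\frac{2s-1}{2r}\in\Big(0,\frac1{2r}\Big),\qquad G(\xi,\tau)=\int_{\R^{r-1}}\mathcal G(\xi,p',-\tau)\,dp' .\]
The variables $p'$ have total weight $Q-1-r<Q-2s$. Hence $G$ is finite and smooth away from the origin, and $G(\lambda\xi,\lambda^r\tau)=\lambda^{2s-1-r}G(\xi,\tau)$. By homogeneity and the symmetry of $\mathcal G$,
\begin{equation}\label{G}
G(0,\tau)=c|\tau|^{2\theta-1},\qquad|G(\xi,\tau)-G(0,\tau)|\le C|\tau|^{2\theta-1}\min\{1,\,|\xi||\tau|^{-1/r}\}.
\end{equation}
In particular, $G(0,\cdot)$ is a multiple of the fundamental solution of $(-\partial_\tau^2)^\theta$ on the line.

\begin{lem}\label{lower}
Let $w=w_\Omega$. Then $w\ge c\tau^\theta$ at the points near $z_0$ where $|\xi|^r<c\tau$.
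\end{lem}

\begin{proof}
Since $k<r$, we can fix $\theta'$ with $\theta<\theta'<\min\{2\theta,\,(2r/k-1)\theta\}$. Let $\chi\in C_c^\infty(\R)$ be equal to $1$ near $0$, and define
\[\beta(\tau)=\chi(\tau)\big(\tau_+^\theta+M\tau_+^{\theta'}-\tau_-^{\theta'}\big),\qquad\gamma=(-\partial_\tau^2)^\theta\beta .\]
Then $|\gamma(\tau)|\le C\min\{|\tau|^{-\theta},|\tau|^{-1-2\theta}\}$. For $\tau>0$ we have $(-\partial_\tau^2)^\theta\tau_+^\theta=0$, and $(-\partial_\tau^2)^\theta\tau_+^{\theta'}$ is a negative multiple of $\tau^{\theta'-2\theta}$. Indeed, the value of $(-\partial_\tau^2)^\theta\tau_+^a$ at $\tau=1$ is concave in $a\in[0,2\theta)$, positive at $a=0$, and zero at $a=\theta$. The term $\tau_-^{\theta'}$ contributes a fixed multiple of $\tau^{\theta'-2\theta}$, and the cutoff contributes a function that is bounded near $0$. Thus, if $M$ is large, then $\gamma\le0$ for small $\tau>0$.

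Let $\mathfrak m$ be the measure $\bar c\,\gamma(\tau)\,dp$ on $P$, and let
\[W=\mathcal G\mathfrak m=\bar c\int_\R G(\xi,\tau-\tau')\gamma(\tau')\,d\tau' .\]
By \eqref{G}, the potential $\mathcal G|\mathfrak m|$ is bounded, and we can choose $\bar c>0$ so that $W=\beta$ on $P$. The right hand side of the inequality in \eqref{G} is decreasing in $|\tau|$, and its integral is $C|\xi|^{2\theta r}$. The maximal function of $|\tau|^{-\theta}$ is $C|\tau|^{-\theta}$. Consequently,
\begin{equation}\label{W}
|W-\beta(\tau)|\le C|\xi|^{2\theta r}|\tau|^{-\theta}.
\end{equation}
Near $z_0$ and outside $\Omega$ we have $\tau\le0$ and $|\xi|\le|\tau|^{1/k}$. Hence, by the choice of $\theta'$,
\[W\le-|\tau|^{\theta'}+C|\tau|^{(2r/k-1)\theta}\le0\]
there. Near $z_0$ and inside $\Omega$ we have $LW=\mathfrak m\le0$ in the sense of distributions.

Let $\chi_0\in C_c^\infty(\G)$ be equal to $1$ near $z_0$. On its support, $W$ is a smooth function plus the potential of the restriction of $\mathfrak m$ to a large ball. Hence $\chi_0W\in H$. Since $W$ is bounded, $L(\chi_0W)\le C$ in $\Omega$ near $z_0$, and this holds weakly by (A2). Lemma \ref{comp}(a) now gives $W\le C\omega_\rho\le Cw$ in a small ball $B_\rho(z_0)$. We conclude by \eqref{W}.
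\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Omega$ be as in \eqref{cusp}, and let $\eta\in C_c^\infty(\G)$ be equal to $1$ near $\Sigma$. Fix a small $\eps_0>0$, independent of $\eta$. For small $t>0$, let $\mathfrak m_t$ be the measure $dp$ restricted to
\[S_t=\{\xi=0,\ |p'|\le\eps_0,\ -t/2\le\tau\le-t/4\}.\]
Its mass is $ct$. By \eqref{G}, $\mathcal G\mathfrak m_t\le Ct^{2\theta}$, so $\int\mathcal G\mathfrak m_t\,d\mathfrak m_t\le Ct^{1+2\theta}$.

For small $t$, we have $\eta=1$ and $w=0$ in a neighborhood of $S_t$. On $D_{e^{-t}}S_t$ we have $\xi=0$ and $\tau\ge t$. By Lemma \ref{lower}, $\eta(w_t-w)\ge ct^\theta$ in a neighborhood of $S_t$. Applying \eqref{energy} to mollifications of this function, we obtain
\[\E\big(\eta(w_t-w)\big)\ge c\,\frac{(t^{1+\theta})^2}{t^{1+2\theta}}=c_*t,\]
where $c_*>0$ does not depend on $\eta$. We insert this in Proposition \ref{star} and let the supports of functions $0\le\eta\le1$ shrink to $\Sigma$. By Fatou's lemma,
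\[\mathcal P(w)\ge c_*+\Gamma(1+s)^2\int_{\partial\Omega\setminus\Sigma}|\nu_H|^{2s}\Big(\frac w{\delta^s}\Big)^2(Z\cdot\nu)\,d\sigma .\]
Thus \eqref{poh} fails.
\end{proof}

\appendix
\section{Elementary properties of $\G$ and $\E$}

\noindent(A1) On bounded sets, $c|x-x'|\le d(x,x')\le C|x-x'|^{1/r}$; see \cite{BLU}. The fields $X_j$ cannot all be tangent to an open piece of a $C^1$ hypersurface. Otherwise their flows would preserve it locally, contradicting Chow's theorem.

\medskip\noindent(A2) Left translations are isometries of $H$ and act continuously on it, and $\E(u_t,v_t)=e^{(Q-2s)t}\E(u,v)$. We mollify by averaging left translates. This produces smooth functions, commutes with $L$, and converges in $H$. If $\Omega$ is a bounded $C^1$ domain, then $C_c^\infty(\Omega)$ is dense in $H(\Omega)$, and nonnegative functions have nonnegative approximations. To see this, use a partition of unity, move each piece into $\Omega$ by a small left translation, and mollify.

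\medskip\noindent(A3) Let $\zeta_\rho$ be the dilate to scale $\rho$ of a smooth probability density supported in $B_1(0)$. By Jensen's inequality,
\[\Big\|u-\int u(\cdot\,y)\zeta_\rho(y)\,dy\Big\|_{L^2}^2\le C\rho^{2s}\E(u).\]
Hence, if $U$ is bounded, $H(U)$ is compactly embedded in $L^2$, and $\|u\|_{L^2}^2\le C\E(u)$ on $H(U)$.

We also have $\E(u)\le C\|u\|_{H^s(\R^n)}^2$ for functions supported in a fixed ball. Indeed, let $u^\rho$ be the Euclidean mollification of $u$ at scale $\rho=\|y\|\le1$. Then
\[\|u(\cdot\,y)-u\|_{L^2}\le2\|u-u^\rho\|_{L^2}+C\rho\|\nabla u^\rho\|_{L^2}.\]
We square this, integrate against $\rho^{-1-2s}d\rho$, and use Plancherel's theorem.

\medskip\noindent(A4) Let $U$ be bounded, and let $v$ be a constant plus a function in $H$. If $Lv\ge0$ in $U$ and $v\ge0$ outside $U$, then $v\ge0$, as one sees by testing with $v_-$. In particular, $w_U$ is nonnegative and increases with $U$. It is also bounded, because $L\chi\ge c>0$ in $U$ for any cutoff $\chi$ equal to $1$ on $U$.

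\medskip\noindent(A5) For $\xi\ne0$, the image of $K(y)\,dy$ under $y\mapsto a=\xi\cdot y^{(1)}$ is an even homogeneous measure on $\R\setminus\{0\}$. Testing it with $1-\cos a$, we see that it equals
\[A(\xi)\,\frac{c_{1,s}}{|a|^{1+2s}}\,da,\qquad c_{1,s}=\frac{\Gamma(1+2s)}{\Gamma(s)\Gamma(1-s)},\]
where $c_{1,s}$ is the normalizing constant of $(-\Delta)^s$ on the line. Thus $L$ acts on functions of $a$ as $A(\xi)(-\partial_a^2)^s$.

\end{document}
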